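\documentclass[a4paper,11pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\A}{\mathscr{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Open Problem}

\title{An elementary proof of the packing number bound for the shortest reset words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rodaro's theorem that a semisimple synchronizing automaton with $n$ states and former-rank $r$ has a reset word of length at most $(n-1)D(2,r,n)$, where $D(2,r,n)$ is the $2$-packing number. The proof is a greedy compression, and it lowers the factor $n-1$ to $\lfloor (n-1)/(r-1)\rfloor$. A second short argument removes the hypothesis of semisimplicity.
\end{abstract}

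\section{Introduction}
Let $\A=\langle Q,\Sigma,\delta\rangle$ be a complete deterministic automaton with $n$ states. We write $q\cdot u$ for the state reached from $q$ by reading $u\in\Sigma^*$, and $B\cdot u$ for the image of a set $B\subseteq Q$. The \emph{rank} of $u$ is $\rk(u)=|Q\cdot u|$. A word of rank one is a \emph{reset word}, and $\A$ is \emph{synchronizing} if it has one. \v{C}ern\'y's conjecture \cite{Ce64} predicts that there is then a reset word of length at most $(n-1)^2$. The known general bounds are cubic: the bound $(n^3-n)/6$ of Pin and Frankl \cite{Pin,Frankl} was improved by Szyku\l a \cite{Szy} and then by Shitov \cite{Shitov}, whose leading coefficient is about $0.1654$. The many partial results are listed in \cite{Volkov}.

Almeida and Rodaro \cite{AR16} introduced the class of semisimple synchronizing automata. For this class Rodaro \cite[Theorem 5]{Ro} proved the bound $(n-1)D(2,r,n)$. Here $r$ is the \emph{former-rank}, the least rank of a non-reset word, and $D(2,r,n)$ is the largest number of $r$-subsets of an $n$-set that pairwise share at most one point. His proof passes through the Wedderburn--Artin decomposition, the $0$-minimal ideals of its factor monoids, minimal sections and cores, and a Jordan--H\"older series. Recently Rodaro and Venturi \cite[Theorem C]{RV26} gained a factor $r-1$ for the subclass of strongly connected simple automata. They build the reset word in steps of length at most $D(2,r,n)$, and measure progress by matrix rank in a simple algebra obtained from a completely $0$-simple ideal.

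We show that it is enough to count states. The following statement contains Rodaro's theorem.

\begin{theorem}\label{theo: main}
A semisimple synchronizing automaton with $n$ states and former-rank $r\ge2$ has a reset word of length at most
$$
\left\lfloor\frac{n-1}{r-1}\right\rfloor D(2,r,n).
$$
In particular, it has one of length at most $(n-1)D(2,r,n)\le \dfrac{n(n-1)^2}{r(r-1)}$.
\end{theorem}

The proof rests on one observation: the image of every non-reset word contains $r$ states on which each word is either injective or constant. These $r$ states can be merged with at most $D(2,r,n)$ letters, and we repeat. The only outside fact used is that a left ideal of square zero lies in the Jacobson radical, and it serves just to translate the definition of semisimplicity into a statement about words. After the proof we show, with no algebra at all, that the same bound holds for every synchronizing automaton (Theorem~\ref{theo: general}). This answers \cite[Open Problem 1]{Ro}.

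Greedy compression, and shortening a word by cutting out a factor, are classical; see \cite{Pin}. The idea that images of least rank form a packing is Rodaro's \cite[Propositions 4 and 5]{Ro}, and Lemma~\ref{lem: packing} is a direct version of it for sets of states. What we add is Lemma~\ref{lem: rigid}, which makes the structure theory unnecessary, and the induction in Theorem~\ref{theo: general}.

\section{The combinatorial point of view}
Throughout, $\A=\langle Q,\Sigma,\delta\rangle$ is synchronizing and $n=|Q|$. For all words $u,v$ we have $Q\cdot uv\subseteq Q\cdot v$ and $\rk(uv)\le\rk(u)$. In particular, a prefix of a non-reset word is non-reset.

\subsection{Semisimple synchronizing automata}
We recall the definition from \cite{AR16,Ro}. Words act linearly on the subspace of $\mathbb{C}Q$ spanned by the differences $p-q$ of states. Let $\rho(u)$ be the matrix of $u$ in this action, so that $\rho(u)=0$ exactly when $u$ is reset. The linear span $\mathcal{R}$ of the monoid $\rho(\Sigma^*)$ is a $\mathbb{C}$-algebra. A word $u$ is \emph{radical} if $\rho(u)$ belongs to the Jacobson radical $\Rad(\mathcal{R})$, and $\A$ is \emph{semisimple} if all its radical words are reset. We need only the following consequence.

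\begin{lemma}\label{lem: semisimple}
If $\A$ is semisimple and $u$ is non-reset, then $uzu$ is non-reset for some $z\in\Sigma^*$.
\end{lemma}
\begin{proof}
Otherwise $\rho(u)\mathcal{R}\rho(u)=0$ by linearity. The left ideal $\mathcal{R}\rho(u)$ then has square zero, so it lies in $\Rad(\mathcal{R})$ \cite[Lemma 4.11]{Lam}. Thus $u$ is radical but not reset, a contradiction.
\end{proof}

\subsection{Former-rank and the packing number}
For $n\ge2$ the former-rank is $\Fr(\A)=\min\{\rk(u): u\in\Sigma^*,\ \rk(u)>1\}$. For $r\ge 2$ the number $D(2,r,n)$ is non-decreasing in $n$, and it is $0$ when $n<r$. Since the sets of a packing contain no common pair,
\begin{equation}\label{eq: packing}
D(2,r,n)\le\binom n2\Big/\binom r2=\frac{n(n-1)}{r(r-1)}.
\end{equation}

\section{Rigid sets}
\begin{defn}
A set $B\subseteq Q$ is \emph{rigid} if every word is either injective or constant on $B$.
\end{defn}
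Subsets of a rigid set are clearly rigid. The first lemma of this section says that rigid sets are cheap to collapse. It does not use semisimplicity.

\begin{lemma}\label{lem: packing}
If $B$ is rigid and $|B|=r\ge2$, then some word of length at most $D(2,r,n)$ is constant on $B$.
\end{lemma}
\begin{proof}
Let $a_1\cdots a_\ell$, with $a_i\in\Sigma$, be a shortest word that is constant on $B$; it exists because $\A$ is synchronizing. By minimality and rigidity, each of the sets
$$
B_i=B\cdot a_1\cdots a_i,\qquad 0\le i<\ell,
$$
has $r$ elements. Suppose that $|B_i\cap B_j|\ge2$ for some $i<j$. The word $a_{j+1}\cdots a_\ell$ is constant on $B_j$, so it merges two states of $B_i$. Then the shorter word $a_1\cdots a_i\,a_{j+1}\cdots a_\ell$ is not injective on $B$, and so is constant on $B$, a contradiction. Hence $B_0,\ldots,B_{\ell-1}$ pairwise share at most one point, and $\ell\le D(2,r,n)$.
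\end{proof}

The second says that in a semisimple automaton a rigid set is always available.

\begin{lemma}\label{lem: rigid}
If $\A$ is semisimple and $w$ is non-reset, then $Q\cdot w$ contains a rigid set of size $\Fr(\A)$.
\end{lemma}
\begin{proof}
Among the non-reset words having $w$ as a suffix, choose $v$ of least rank. Then $Q\cdot v\subseteq Q\cdot w$ and $|Q\cdot v|\ge\Fr(\A)$, so it suffices to show that $Q\cdot v$ is rigid. Let $t$ be a word that is not constant on $Q\cdot v$, so that $vt$ is non-reset. By Lemma~\ref{lem: semisimple} some word $vtzvt$ is non-reset. Its prefix $vtzv$ is non-reset and has $w$ as a suffix, so the choice of $v$ gives
$$
\rk(v)\le\rk(vtzv)\le\rk(vt).
$$
Thus $t$ is injective on $Q\cdot v$.
\end{proof}

\section{Main result}
\begin{proof}[Proof of Theorem~\ref{theo: main}]
Start with the empty word $w$. As long as $w$ is non-reset, take a rigid $r$-subset of $Q\cdot w$ (Lemma~\ref{lem: rigid}), take a word $t$ of length at most $D(2,r,n)$ that is constant on it (Lemma~\ref{lem: packing}), and replace $w$ by $wt$. Each step lowers the rank by at least $r-1$, so we reach a reset word in at most $\lfloor (n-1)/(r-1)\rfloor$ steps. The last inequality of the theorem follows from \eqref{eq: packing}.
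\end{proof}

This completes the proof of Rodaro's theorem. The rest of the section is a separate argument, relying only on Lemma~\ref{lem: packing}, that covers all synchronizing automata. Without Lemma~\ref{lem: rigid} the compression may run out of rigid sets before it reaches a reset word, and we then pass to a quotient.

Recall that a \emph{congruence} is an equivalence $\sigma$ on $Q$ preserved by every letter. Words act on its classes, and this defines the quotient $\A/\sigma$. The rank of $u$ in $\A/\sigma$ is the number of classes that meet $Q\cdot u$. The congruence below is the one that \cite{RV25} attaches to the ideal $\Sigma^*w\Sigma^*$, and reset words are lifted from quotients in the same way in \cite{Ro,RV25}. The point here is that this quotient inherits the lower bound on ranks.

\begin{theorem}\label{theo: general}
Let $r\ge2$, and let $\A$ be a synchronizing automaton with $n$ states in which every non-reset word has rank at least $r$. Then $\A$ has a reset word of length at most $\lfloor (n-1)/(r-1)\rfloor D(2,r,n)$.
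\end{theorem}
\begin{proof}
We fix $r$ and use induction on $n$. For $n=1$ the empty word is reset. Let $n>1$, put $D=D(2,r,n)$, and call a rigid set of size $r$ a \emph{block}. Blocks exist, because the image of a non-reset word of least rank is rigid and has at least $r$ states. The image of a block under any word is a block or a singleton.

Let $w_0$ be the empty word. If $w_i$ is not constant on some block $B_i$, then $B_i\cdot w_i$ is a block. By Lemma~\ref{lem: packing} a word $t_i$ of length at most $D$ is constant on $B_i\cdot w_i$, and we put $w_{i+1}=w_it_i$. The rank drops at each step, so after $k\ge1$ steps we reach a word $w=w_k$ that is constant on every block. Define a congruence by
$$
p\mathrel{\sigma}q\quad\Longleftrightarrow\quad p\cdot xw=q\cdot xw\ \text{ for all }x\in\Sigma^*,
$$
and let $m$ be the number of its classes. The word $w$ is constant on each class. Every block $B$ lies within a class, since each $B\cdot x$ is a block or a singleton.

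To bound $k$, consider the sum $\sum_C|C\cdot w_i|$ over all classes $C$. It equals $n$ for $i=0$ and $m$ for $i=k$. From $i$ to $i+1$ no term increases, and the term of the class containing $B_i$ drops by at least $r-1$. Hence $k(r-1)\le n-m$, and in particular $m<n$.

The quotient $\A/\sigma$ is synchronizing, and we claim that it satisfies the hypothesis on ranks. If $u$ is non-reset in $\A/\sigma$, then $Q\cdot u$ contains two inequivalent states. So for some $x$ the word $uxw$ is non-reset in $\A$, and therefore $|Q\cdot uxw|\ge r$. As $xw$ is constant on each class, $Q\cdot u$ meets at least $r$ classes, which proves the claim.

By induction, and since $D(2,r,m)\le D$, a word $y$ of length at most $\lfloor (m-1)/(r-1)\rfloor D$ maps $Q$ into a single class. Then $yw$ is a reset word of $\A$, and
\[
|yw|\le\left\lfloor\frac{m-1}{r-1}\right\rfloor D+\left\lfloor\frac{n-m}{r-1}\right\rfloor D\le\left\lfloor\frac{n-1}{r-1}\right\rfloor D.\qedhere
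\]
\end{proof}

\section{Conclusion and open problems}
Open Problem 1 of \cite{Ro} asks for a radical word of length at most $(n-1)D(2,r,n)$ in an arbitrary synchronizing automaton of former-rank $r$. Reset words are radical, so Theorem~\ref{theo: general} provides one. Together with \eqref{eq: packing} it gives a reset word of length at most
$$
\frac{n(n-1)^2}{r(r-1)^2}.
$$
Thus every synchronizing automaton with no word of rank two has a reset word of length at most $n(n-1)^2/12$, and \v{C}ern\'y's conjecture holds whenever $n\le r(r-1)^2$. For strongly connected simple automata the displayed bound is \cite[Theorem C]{RV26}. In that class Rodaro and Venturi also obtain a refinement in terms of the Jacobson radical, which our argument does not give. For $r=2$ our bound is the trivial $(n-1)\binom n2$, so nothing is gained in that case.

For large $r$ the bound is within a factor two of the truth. Rystsov's automaton on $\{0,1,\ldots,k\}$ has a letter $a_1$ that sends $1$ to $0$ and letters $a_2,\ldots,a_k$, where $a_i$ swaps $i-1$ and $i$; each letter fixes all other states. Its shortest reset words have length $k(k+1)/2$ \cite[Theorem 6.1]{Rystsov}. Take $r-1$ copies of it and identify their states $0$. The result has $n=k(r-1)+1$ states, former-rank $r$, and the same reset words. If $r>\binom k2+1$, then $D(2,r,n)\le k$, because $k+1$ sets of a packing would cover at least $(k+1)r-\binom{k+1}2>n$ points. Theorem~\ref{theo: general} therefore gives at most $k^2$. This suggests the following question.

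\begin{prob}
For fixed $k$ and all sufficiently large $r$, does every synchronizing automaton with $k(r-1)+1$ states and former-rank $r$ have a reset word of length at most $k(k+1)/2$?
\end{prob}

\end{document}
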